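\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dTV}{d_{\rm TV}}

\title[Renormalized approximation of Stochastic Volterra Equations]{Weak approximation of Stochastic Volterra Equations by multifactor equations with renormalized coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
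\subjclass[2020]{60H35, 60H20, 60G22, 91G60}
\keywords{Stochastic Volterra Equation, Multifactor approximation, Weak error, Renormalization, Rough volatility}

\begin{document}

\begin{abstract}
We study the weak error made by changing the rough kernel of a $d$-dimensional Stochastic Volterra Equation (SVE) with smooth, bounded and elliptic coefficients. For nonlinear equations, the known estimates involve the $L^2$ distance between the kernels, and their rates vanish with the Hurst parameter $H$. First, we add finitely many explicit corrections to the drift and to the covariance, and show that the weak error is then bounded by any power less than one of the $L^1$ distance between the kernels. The bound holds in total variation for the driving semimartingale at finitely many dates. Second, we deduce $n$-factor approximations with error $O(e^{-c\sqrt n})$ for every $c<\pi\sqrt{2H+1}$, and a multifactor Euler scheme of every order less than $H+1/2$. These rates do not degenerate as $H\to0$. Finally, we prove that for small $H$ the corrections cannot be traded for a better choice of weights: without them, the order in the largest mean reversion speed is at most $10H$.
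\end{abstract}

\maketitle

\section{Introduction}

Stochastic Volterra Equations (SVE) with the fractional kernel $G(t)=t^{H-1/2}/\Gamma(H+1/2)$ are the basis of rough volatility modelling, where the Hurst parameter is estimated near $0.1$, see Gatheral et al.~\cite{GJR}. Their solutions are not Markovian. A standard remedy, going back to Carmona and Coutin~\cite{CC}, replaces $G$ by a sum $\hat G$ of $n$ exponentials, which turns the SVE into a Stochastic Differential Equation (SDE) with $n$ factors (see Abi Jaber and El Euch~\cite{AE} and Harms~\cite{Harms}). For Lipschitz coefficients, Alfonsi and Kebaier~\cite{AK} bounded the strong error by $\|\hat G-G\|_{L^2}$. They also showed that a multifactor Euler scheme keeps the strong order $H$ of the Euler scheme studied by Richard et al.~\cite{RTY}. Bayer and Breneis~\cite{BB1} then built kernels with an $L^2$ error of order $e^{-c\sqrt{Hn}}$. All these rates vanish with $H$, because the time scales below $\eps$ carry a variance of order $\eps^{2H}$.

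Option pricing only requires the law of the solution. For the rough Heston model, Bayer and Breneis~\cite{BB2} used the Riccati equation to bound the error on European options by $\|\hat G-G\|_{L^1}$, which can be made of order $e^{-c\sqrt{(H+1/2)n}}$. This explains why few factors suffice in that model even for small $H$. Outside the affine class, the weak error estimates that we know of concern either Gaussian Volterra processes (Bossy et al.~\cite{BMM} for a change of kernel; Gassiat~\cite{Gas}, Friz et al.~\cite{FSW}, Alfonsi and Kebaier~\cite{AK2} for time discretization) or nonsingular kernels (Bras and Fukasawa~\cite{BF}, Dai et al.~\cite{DYJ}). Very recently, Cuchiero et al.~\cite{CHPP} proposed to select $\hat G$ by matching the terms of a stochastic Taylor expansion. To our knowledge, it has remained open whether a general nonlinear SVE has multifactor approximations whose rate survives as $H\to0$.

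\medskip
We answer this question positively for the equation
\begin{equation}\label{SVE}
X_t=x_0+\int_0^tG(t-s)\,dZ_s,\qquad Z_t=\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,
\end{equation}
where $W$ is a Brownian motion in $\R^d$, the coefficients are smooth and bounded, and $a=\sigma\sigma^\top$ is uniformly elliptic. In a rough volatility model, the log-price is a coordinate of $Z$. The $L^1$ estimate is false for~\eqref{SVE} when only the kernel is changed. We change the coefficients too, replacing $b$ and $a$ by $\cR b$ and $\cR a$, where
\[
\cR f=f+\frac12\Big(\int_0^T(G^2-\hat G^2)\Big)\sum_{i,j}a_{ij}\partial_{ij}f+\cdots
\]
is an explicit differential operator with finitely many terms. For completely monotone kernels $\hat G\le AG$ and every $\eta>0$, the solution $\hat Z$ of the new equation satisfies
\begin{equation}\label{intro}
\dTV\big((\hat Z_{T_1},\dots,\hat Z_{T_m}),(Z_{T_1},\dots,Z_{T_m})\big)\le C\,\|\hat G-G\|_{L^1(0,T)}^{1-\eta},
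\end{equation}
and the same bound holds for $|\E[\cR f(\hat X_T)]-\E[f(X_T)]|$ when $f$ is smooth. Since $\cR$ leaves affine functions unchanged, no correction is visible in the rough Heston model.

Section~\ref{Sec_GF} constructs $\cR$. Section~\ref{Sec_Weak} proves our main result, Theorem~\ref{thm_main}, which covers kernel approximation and time discretization at once. In Section~\ref{Sec_Multi} we derive~\eqref{intro} and obtain $n$-factor SDEs with error $O(e^{-c\sqrt n})$ for every $c<\pi\sqrt{2H+1}$, see Theorem~\ref{thm_L1} and Corollary~\ref{cor_factors}. In particular, the error is $O(e^{-\pi\sqrt n})$ for every $H$. Section~\ref{Sec_Euler} shows that the scheme of~\cite{AK}, run with the corrected coefficients, has every order less than $H+1/2$. Last, Theorem~\ref{thm_lower} shows that for $H<1/18$ no tuning of the weights can replace the corrections. Only the rates are uniform in $H$: the constants and the number of corrections grow as $H\to0$.

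Accelerating convergence by local corrections is the idea of Symanzik's improvement of lattice field theories~\cite{Sym} and of modified equations for SDEs (Abdulle et al.~\cite{ACVZ}). Our construction of the corrections adapts the induction of Epstein and Glaser~\cite{EG}. Scale-dependent diffusion coefficients appear in Dunlap and Gu~\cite{DG} for the two-dimensional stochastic heat equation. The renormalization of Bayer et al.~\cite{BFGMS} is of a different nature, since it removes a divergent It\^o--Stratonovich term, while our corrections tend to zero.

\section{General framework and preliminary results}\label{Sec_GF}

We fix $T>0$ and $H\in(0,1/2)$, and set $\alpha=H+1/2$. We put $G=0$ on $(-\infty,0]$ and recall that
\begin{equation}\label{laplace}
G(t)=\int_0^\infty e^{-\rho t}\lambda_H(d\rho)\ \text{ for }t>0,\qquad
\lambda_H(d\rho)=c_H\rho^{-\alpha}d\rho,\quad c_H=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}.
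\end{equation}
We write $C_b^\infty$ for the smooth functions that are bounded together with each of their derivatives, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and we assume throughout that
\begin{equation}\label{H1}\tag{H1}
b,\sigma\in C_b^\infty,\qquad a=\sigma\sigma^\top\ge a_0I_d\ \text{ for some }a_0>0.
\end{equation}

Let $p_H\ge1$ be the largest integer such that $2p_HH<\alpha$. We fix $\gamma\in(2p_HH,\alpha)$ and $A\ge1$. A measurable kernel $\hat G(t,s)$ on $\R^2$, vanishing for $t\le s$, is called \emph{admissible at scale $\eps>0$} if for all $t>s$
\begin{equation}\label{H2}\tag{H2}
\hat G(t+\eps,s+\eps)=\hat G(t,s),\qquad
|\hat G(t,s)-G(t-s)|\le A\Big(1\wedge\frac{\eps}{t-s}\Big)^{\gamma}G(t-s).
\end{equation}
The first condition is automatic for convolution kernels, which depend only on $t-s$. For $r>0$, the kernel $\hat G^{(r)}(t,s)=r^{1/2-H}\hat G(rt,rs)$ is admissible at scale $\eps/r$. The constants $C$ below never depend on $\eps$ or on the admissible kernel. They depend on the coefficients only through $a_0$ and bounds on finitely many derivatives.

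We use the Gronwall lemma in the following form (see~\cite[Chapter 9]{GLS}). If $y,y_0\ge0$ are integrable on $[0,T]$, then
\begin{equation}\label{gronwall}
y\le y_0+c\,G^2*y\quad\Longrightarrow\quad y\le y_0+C\,G^2*y_0,
\end{equation}
because $\sum_{k\ge1}c^k(G^2)^{*k}\le CG^2$ on $(0,T]$. Since $|\hat G(t,s)|\le CG(t-s)$, Picard iteration gives existence and uniqueness for all the equations that we consider.

\subsection{The correction constants}
By a \emph{graph} $\Lambda=(V,E)$ we mean a finite directed multigraph without directed cycles, in which at most two edges leave each vertex. Its degree is
\[
\omega(\Lambda)=|V|-1-(\tfrac12-H)|E|.
\]
Some vertex has no outgoing edge, so $|E|\le2(|V|-1)$. If the inequality is strict, then $\omega(\Lambda)\ge\alpha$. If it is an equality, that vertex is unique and is called the root $o$. The $p=|V|-1$ other vertices then have two outgoing edges each, and $\omega(\Lambda)=2pH$. We call $\Lambda$ \emph{relevant} if $\omega(\Lambda)<\alpha$. This means that we are in the second case with $p\le p_H$, and it implies $\omega(\Lambda)<\gamma$.

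We attach a number $c_\Lambda=c_\Lambda(\hat G)$ to each graph. It is $1$ for a single vertex and $0$ when $\Lambda$ is not relevant. To define the remaining values, we introduce two measures on $\R^V$:
\begin{align}
\mu_\Lambda(\varphi)&=\int_{\R^V}\varphi(t)\prod_{v\to w}G(t_w-t_v)\,dt,\notag\\
\hat\mu_\Lambda(\varphi)&=\sum_{\cP}\prod_{B\in\cP}c_{\Lambda|B}\int_{\R^{\cP}}\varphi(t)\prod_{\substack{v\to w\\ \text{between distinct blocks}}}\hat G(t_w,t_v)\prod_{B\in\cP}dt_B.\label{def_muhat}
\end{align}
Here edges are counted with multiplicity, $\cP$ runs over the partitions of $V$, $\Lambda|B$ is the graph induced on the block $B$, and $t_v=t_B$ for $v\in B$. We set $\Delta_\Lambda=\hat\mu_\Lambda-\mu_\Lambda$ and denote by $\Delta'_\Lambda$ the same difference without the term $\cP=\{V\}$. Thus $\Delta'_\Lambda$ only involves the constants of smaller graphs. Let $\theta(x)=1\wedge(2-x)_+$ and $\theta_r(t)=\theta(\diam(t)/r)$, where $\diam(t)=\max_vt_v-\min_vt_v$. For a relevant graph with $|V|\ge2$, we define recursively
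\begin{equation}\label{def_c}
c_\Lambda=-\lim_{r\to\infty}m_\Lambda(r),\qquad m_\Lambda(r)=\frac1\eps\,\Delta'_\Lambda\big(\mathbf 1_{[0,\eps)}(t_o)\,\theta_r\big).
\end{equation}
We write $\|\varphi\|_{(r)}=\sup|\varphi|+r\Lip(\varphi)$.

\begin{prop}\label{prop_bulk}
The limits~\eqref{def_c} exist and satisfy $|c_\Lambda|\le C\eps^{\omega(\Lambda)}$ and $c_\Lambda(\hat G^{(r)})=r^{-\omega(\Lambda)}c_\Lambda(\hat G)$. Moreover, for every graph $\Lambda$ and every $R\ge1$, there is a constant $C$ such that
\begin{align}
(\mu_\Lambda+|\hat\mu_\Lambda|)(J^V)&\le Cr^{1+\omega(\Lambda)},\label{bulk_a}\\
|\Delta_\Lambda(\varphi)|&\le Cr^{1+\omega(\Lambda)}(\eps/r)^\gamma\,\|\varphi\|_{(r)},\label{bulk_b}
\end{align}
whenever $r\ge\eps$, $J$ is an interval of length at most $Rr$, and $\varphi$ is Lipschitz and supported in $J^V$.
\end{prop}

\begin{proof}
We argue by induction on $|V|$. For a single vertex, both measures are the Lebesgue measure. Let $|V|\ge2$ and $\omega=\omega(\Lambda)$. For any partition,
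\[
\omega=\sum_{B\in\cP}\omega(\Lambda|B)+|\cP|-1-(\tfrac12-H)\,\#\{\text{edges between distinct blocks}\}.
\]
By the induction hypothesis, replacing $(\hat G,\varphi)$ by $(\hat G^{(r)},\varphi(r\,\cdot))$ therefore divides $\mu_\Lambda(\varphi)$ and $\Delta'_\Lambda(\varphi)$ by $r^{1+\omega}$. This gives the scaling of $c_\Lambda$ as soon as the limit exists, and reduces each estimate to the case $r=1$, $\eps\le1$.

\emph{Step 1: total variation.} In a relevant block, only the root can send an edge to another block. Contracting the blocks of a nonzero term of~\eqref{def_muhat} thus gives a graph, since a directed cycle would make the product of kernels vanish. We integrate its variables one at a time, always choosing a vertex that receives no edge from the remaining ones. This variable occurs in at most two kernels, so its integral over $J$ is bounded by the Cauchy--Schwarz inequality. Hence~\eqref{bulk_a} holds for $\mu_\Lambda$ and $|\Delta'_\Lambda|$. For $\mu_\Lambda$, it holds for all $r>0$.

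\emph{Step 2: away from the diagonal.} We claim that~\eqref{bulk_b} holds for $\Delta'_\Lambda$ when $\varphi$ is supported in $\{\diam\ge r\}$. Take $r=1$. Two consecutive times are then at distance at least $1/|V|$. By a finite Lipschitz partition of unity, we may assume that $V=V_1\sqcup V_2$ with $V_1,V_2$ nonempty, and that $t_w-t_v\ge1/(2|V|)$ on the support of $\varphi$ for all $v\in V_1$, $w\in V_2$. Only the partitions that refine $\{V_1,V_2\}$ contribute. Let $P$ and $\hat P$ be the products of $G$ and of $\hat G$ over the edges between $V_1$ and $V_2$, and let $\Lambda_i=\Lambda|V_i$. We have
\begin{equation}\label{factor}
\Delta'_\Lambda(\varphi)=(\hat\mu_{\Lambda_1}\otimes\hat\mu_{\Lambda_2})\big(\varphi(\hat P-P)\big)
+(\Delta_{\Lambda_1}\otimes\hat\mu_{\Lambda_2})(\varphi P)+(\mu_{\Lambda_1}\otimes\Delta_{\Lambda_2})(\varphi P).
\end{equation}
On the support, $P$ is smooth and $|\hat P-P|\le C\eps^\gamma$ by~\eqref{H2}. The induction hypothesis bounds each term by $C\eps^\gamma\|\varphi\|_{(1)}$.

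\emph{Step 3: one scale.} Let $o$ be any vertex, and the root if $\Lambda$ is relevant. Let $\eps\le r\le r'\le2r$, and let $\varphi$ vanish unless $t_o$ lies in an interval $I$ with $|I|\ge r$. We cut $\varphi$ into $O(|I|/r)$ pieces by a partition of unity in $t_o$ and apply Step~2. We also cut $I$ into intervals of length $\eps$ and apply Step~1. This gives
\begin{align}
|\Delta'_\Lambda((\theta_{r'}-\theta_r)\varphi)|&\le C|I|\,r^{\omega-\gamma}\eps^\gamma\Big(\sup_{\diam\le4r}|\varphi|+r\Lip(\varphi)\Big),\label{shell}\\
|\Delta'_\Lambda(\theta_\eps\varphi)|&\le C|I|\,\eps^\omega\sup_{\diam\le2\eps}|\varphi|.\label{core}
\end{align}

\emph{Step 4: sum over the scales.} Let $\eps\le1$, $|J|\le R$, and let $\varphi$ be supported in $J^V$ with $\|\varphi\|_{(1)}\le1$. Choose $r_*=2^k\eps\in[R,2R]$, so that $\varphi=\theta_{r_*}\varphi$. If $\Lambda$ is not relevant, then $\Delta_\Lambda=\Delta'_\Lambda$ and $\omega>\gamma$. Adding~\eqref{core} and the bounds~\eqref{shell} for $r=\eps,2\eps,\dots,r_*/2$ gives~\eqref{bulk_b}.

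Suppose now that $\Lambda$ is relevant, so that $\omega<\gamma$. We apply~\eqref{shell} and~\eqref{core} to a function of $t_o$ alone that equals $1$ on a long interval, divide by the length of this interval and let it go to infinity. By periodicity,
\[
|m_\Lambda(r')-m_\Lambda(r)|\le Cr^{\omega-\gamma}\eps^\gamma,\qquad|m_\Lambda(\eps)|\le C\eps^\omega.
\]
Thus $c_\Lambda$ exists, $|c_\Lambda|\le C\eps^\omega$ and $|c_\Lambda+m_\Lambda(r_*)|\le C\eps^\gamma$. This also completes the proof of~\eqref{bulk_a}. With $\bar\varphi(s)=\varphi(s,\dots,s)$, we write
\[
\Delta_\Lambda(\varphi)=\Delta'_\Lambda\big(\theta_{r_*}(\varphi-\bar\varphi(t_o))\big)
+\Big[\Delta'_\Lambda\big(\theta_{r_*}\bar\varphi(t_o)\big)-m_\Lambda(r_*)\int\bar\varphi\Big]+(c_\Lambda+m_\Lambda(r_*))\int\bar\varphi.
\]
The last term is $O(\eps^\gamma)$. Since $|\varphi(t)-\bar\varphi(t_o)|\le C\diam(t)$, the first term is bounded by $C\eps^{\omega+1}+C\eps^\gamma\sum_rr^{\omega+1-\gamma}\le C\eps^\gamma$, with the same dyadic sum as above. Finally, the image of $\theta_{r_*}\Delta'_\Lambda$ under $t\mapsto t_o$ is an $\eps$-periodic measure with mean density $m_\Lambda(r_*)$. By Step~1, its total variation on a period is at most $C\eps$. Freezing $\bar\varphi$ on each period shows that the bracket is $O(\eps)$.
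\end{proof}

Our test functions will be singular at the ends of a time interval. The next lemma deals with this. We set $\mathsf d(t)=t\wedge(1-t)$ and $\kappa=\frac12\min(H,\alpha-\gamma)$, so that
\begin{equation}\label{kappa}
0<\kappa<H,\qquad\gamma+\kappa<\alpha,\qquad\gamma\le1-2\kappa.
\end{equation}

\begin{lemma}\label{lem_boundary}
Let $\eps\le1$ and let $\Lambda$ be a graph.
\begin{enumerate}
\item Let $l_v\ge0$ be integers such that $l_v$ plus the number of edges leaving $v$ is $1$ or $2$. Let $\delta\in(0,1]$, and let $\varphi_v$ vanish outside $(0,1)$ and satisfy
$|\varphi_v|+\mathsf d|\varphi_v'|\le(\mathsf d\vee\delta)^{(\kappa-1/2)l_v}$ on $(0,1)$. Then $|\Delta_\Lambda(\prod_v\varphi_v(t_v))|\le C(\eps/\delta)^\gamma$.
\item Suppose that $\hat G$ is a convolution kernel and that $o$ is the only vertex with no outgoing edge. Let $\Delta^o_\Lambda$ be defined as $\Delta_\Lambda$, with $t_o=1$ fixed instead of integrated. If $\varphi_v$ vanishes on $(-\infty,0]$ and $|\varphi_v(t)|+t|\varphi_v'(t)|\le1$ on $(0,1]$, then $|\Delta_\Lambda^o(\prod_{v\ne o}\varphi_v(t_v))|\le C\eps^\gamma$.
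\end{enumerate}
\end{lemma}

\begin{proof}
(1) We take a partition of unity $(\chi_I)$ of $(0,1)$ such that $\chi_I$ is supported in an interval $I$ on which $\mathsf d\in[r_I/2,2r_I]$, and $\Lip(\chi_I)\le C/r_I$. The radii $r_I\le1$ are powers of $2$, each used at most twice. For a choice $\mathbf I=(I_v)_{v\in V}$, we write $r_v=r_{I_v}$, $\underline r=\min_vr_v$, $\varphi_{\mathbf I}=\prod_v(\varphi_v\chi_{I_v})(t_v)$ and
\[
S_{\mathbf I}=\prod_vr_v(r_v\vee\delta)^{(\kappa-1/2)l_v}\prod_{v\to w}(r_v\vee r_w)^{H-1/2}.
\]
We first show that
\begin{equation}\label{chain}
S_{\mathbf I}\le(\underline r/\delta)^\gamma\prod_vr_v^{2\kappa}.
\end{equation}
Add a vertex $\dagger$ with $r_\dagger=\delta$, and $l_v$ edges from $v$ to $\dagger$. Among the endpoints of the edges leaving $v$, let $v'$ have the smallest radius. By~\eqref{kappa}, the product of $r_v$ and of the factors attached to these edges is at most
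\[
r_v(r_v\vee r_{v'})^{2\kappa-1}\le r_v^{2\kappa}\,(1\wedge(r_v/r_{v'}))^\gamma.
\]
The path $v,v',v'',\dots$ started at a vertex of radius $\underline r$ ends at $\dagger$. The ratios telescope along it, which gives~\eqref{chain}.

We link $v$ and $w$ when $\operatorname{dist}(I_v,I_w)<(r_v\vee r_w)/8$, and call clusters the resulting connected components. Linked vertices have radii within a factor $8$. In a cluster, all the radii are therefore comparable to some $r$, and all the intervals lie in an interval of length $Cr$. Only the partitions that refine the clusters contribute to $\hat\mu_\Lambda(\varphi_{\mathbf I})$. On an edge between two clusters, $G(t_w-t_v)$ is bounded by $C(r_v\vee r_w)^{H-1/2}$, and a derivative costs a factor $C/(r_v\vee r_w)$. The relative error of $\hat G$ on this edge is at most $C(\eps/\underline r)^\gamma$.

If $\underline r\ge\eps$, we telescope over the clusters as in~\eqref{factor} and apply Proposition~\ref{prop_bulk} to each of them. We obtain
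\[
|\Delta_\Lambda(\varphi_{\mathbf I})|\le C(\eps/\underline r)^\gamma S_{\mathbf I}\le C(\eps/\delta)^\gamma\prod_vr_v^{2\kappa},
\]
which is summable over $\mathbf I$. If $\underline r<\eps$, we bound each term separately. By Step~1 above, $\mu_\Lambda(|\varphi_{\mathbf I}|)\le CS_{\mathbf I}$, and~\eqref{chain} gives the same summable bound. A term of~\eqref{def_muhat} is dominated by $C$ times the measure $\mu$ of the contracted graph, which again satisfies the assumptions. The intervals of a block must meet, so their radii are comparable, and they are determined up to boundedly many choices by the interval of its root. The same argument thus applies to this term.

(2) Every vertex has a directed path to $o$, so the measures are supported in $\{\max_vt_v\le1\}$. We may thus replace $\varphi_v$ by $\varphi_v(1)(2-t)_+$ for $t\ge1$. We repeat the proof with $\mathsf d(t)=t$, $I_o=\{1\}$ and $r_o=\delta=1$, where $o$ plays the role of $\dagger$. The cluster of $o$ has radii of order one. Proposition~\ref{prop_bulk} applies to it because, by translation invariance, $\Delta^o_\Lambda(\varphi)=\Delta_\Lambda\big(\chi(t_o)\varphi((t_v-t_o+1)_v)\big)$ for any smooth bump function $\chi$ of integral one, and likewise for $\mu_\Lambda$ and $|\hat\mu_\Lambda|$.
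\end{proof}

\subsection{The renormalized equation}
Let $\cH(x,\psi)=b(x)\cdot\psi+\frac12\psi\cdot a(x)\psi$. We give each vertex its own variables $x_v,\psi_v\in\R^d$ and set
\[
\partial_\Lambda=\prod_{v,w}\frac{(\nabla_{\psi_v}\cdot\nabla_{x_w})^{n_{vw}}}{n_{vw}!},
\]
where $n_{vw}$ is the number of edges from $v$ to $w$. We define
\begin{equation}\label{def_R}
\cR f(x)=\sum_{p=0}^{p_H}\frac1{p!}\sum_\Lambda c_\Lambda\,\partial_\Lambda\Big[f(x_o)\prod_{v=1}^p\cH(x_v,\psi_v)\Big]_{x_o=x_1=\dots=x_p=x},
\end{equation}
where $\Lambda$ runs over the relevant graphs on $\{o,1,\dots,p\}$ with root $o$. Each factor $\cH$ is differentiated twice in $\psi_v$, so $\cR$ depends neither on $\psi$ nor on $b$. We let $\cR$ act entrywise. By Proposition~\ref{prop_bulk}, $\cR b-b$ and $\cR a-a$ are $O(\eps^{2H})$ together with all their derivatives. From now on, $\eps$ is small enough to have $\cR a\ge\frac12a_0I_d$. Then $\hat b=\cR b$ and $\hat\sigma=(\cR a)^{1/2}$ are bounded in $C_b^\infty$, and the \emph{renormalized equation} is
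\begin{equation}\label{RSVE}
\hat X_t=x_0+\int_0^t\hat G(t,s)\,d\hat Z_s,\qquad\hat Z_t=\int_0^t\hat b(\hat X_s)\,ds+\int_0^t\hat\sigma(\hat X_s)\,dW_s.
\end{equation}

\begin{remark}\label{rk_R}
The constants $c_\Lambda$ depend on the kernel only, and not on the model. For a convolution kernel, $d=1$ and $1/10\le H<1/6$, formula~\eqref{def_R} reads
\[
\cR f=f+\frac{c_1}2af''+\frac{c_1^2}8\big(a^2f^{(4)}+2aa''f''\big)+\frac{c_2}2aa'f''',
\]
with $c_1=\int_0^\infty(G^2-\hat G^2)$ and
\[
c_2=\lim_{r\to\infty}\int_0^\infty\theta(t/r)\big[G\,(G*G^2)-\hat G\,(\hat G*\hat G^2)-c_1\hat G^2\big](t)\,dt.
\]
For $H\ge1/6$, only the first two terms remain. When $a$ is constant, we recognize the beginning of $\exp(\frac{c_1}2a\partial^2)f$. This agrees with the change of compensator that is found numerically beneficial for the rough Bergomi model in~\cite[Subsection 6.3]{AK}. In general, the root of a relevant graph with $p\ge1$ receives at least two edges, so $\cR f=f$ when $f$ is affine.
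\end{remark}

\section{Weak error analysis for the renormalized equation}\label{Sec_Weak}

We fix dates $0<T_1<\dots<T_m=T$, and write $\mathbf Z=(Z_{T_1},\dots,Z_{T_m})$ and $\hat{\mathbf Z}=(\hat Z_{T_1},\dots,\hat Z_{T_m})$. Our main result is the following.

\begin{theorem}\label{thm_main}
Assume~\eqref{H1} and let $0<\gamma'<\gamma$. There are $C,\eps_0>0$ and $M\in\mathbb N$ such that, for every kernel admissible at a scale $\eps\le\eps_0$, the solutions of~\eqref{SVE} and~\eqref{RSVE} satisfy
\begin{equation}\label{main_Z}
\dTV(\hat{\mathbf Z},\mathbf Z)\le C\eps^{\gamma'}.
\end{equation}
If $\hat G$ is a convolution kernel, we also have for every $f\in C_b^\infty$
\begin{equation}\label{main_X}
\big|\E[\cR f(\hat X_T)]-\E[f(X_T)]\big|\le C\|f\|_{C^M}\,\eps^{\gamma'}.
\end{equation}
\end{theorem}

The proof cuts $[0,T]$ into intervals whose length is a small power of $\eps$. On each of them, a finite expansion is accurate, and Lemma~\ref{lem_boundary} compares the two equations term by term. We start with this expansion.

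\begin{lemma}\label{lem_dyson}
Let $\beta\in(0,1]$, let $g$ be deterministic and let $|K(t,s)|\le CG(t-s)$. Suppose that $X_t=g(t)+\int_0^tK(t,s)dZ_s$ on $[0,1]$, where $Z$ has drift $\beta b(X_t)$ and covariance $\beta a(X_t)$. Let $J_1,\dots,J_k\in L^2(0,1)$, and let $F$ be smooth on $(\R^d)^k$ with derivatives of polynomial growth. Then, for every $M$,
\begin{equation}\label{dyson}
\E\Big[F\Big(\int_0^1J_1dZ,\dots,\int_0^1J_kdZ\Big)\Big]
=\sum_{j<M}\frac{\beta^j}{j!}\int_{[0,1]^j}e^{\mathcal D}\Big[F(y)\prod_{v=1}^j\cH(x_v,\psi_v)\Big]dt+O(\beta^M),
\end{equation}
where the integrand is evaluated at $y=0$, $\psi_v=0$, $x_v=g(t_v)$, and
\[
\mathcal D=\sum_{v,w}K(t_w,t_v)\nabla_{\psi_v}\cdot\nabla_{x_w}+\sum_{v,i}J_i(t_v)\nabla_{\psi_v}\cdot\nabla_{y_i}.
\]
The integrals and the constant in the remainder are bounded uniformly in $g$, and uniformly for $J_i$ in a bounded set of $L^2$.
\end{lemma}

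\begin{proof}
Let $U_t=(\int_0^tJ_idZ)_{i\le k}$. It\^o's formula gives
\[
\E[F(U_1)]=F(0)+\beta\int_0^1\E\Big[\cH\Big(X_{t_1},\sum_iJ_i(t_1)\nabla_{y_i}\Big)F(U_{t_1})\Big]dt_1.
\]
For fixed $t_1$, the variable $X_{t_1}$ is the value at $t=t_1$ of the semimartingale $g(t_1)+\int_0^tK(t_1,s)dZ_s$. The integrand is thus of the same form as $\E[F(U_1)]$, with one more variable $x_1$, and we can iterate. At step $v$, we integrate over $t_v<t_{v-1}$ and apply the operator
\[
\beta\,\cH\Big(x_v,\sum_{w<v}K(t_w,t_v)\nabla_{x_w}+\sum_iJ_i(t_v)\nabla_{y_i}\Big).
\]
Taylor's formula for the polynomial $\cH(x_v,\cdot)$ and a symmetrization in the times give the terms of~\eqref{dyson}. The remainder is the expectation of the term $j=M$ evaluated at random points $x_v$ and $y$, where $y$ has bounded moments. Each $\nabla_{\psi_v}$ occurs at most twice. We conclude by integrating from the earliest time to the latest with the Cauchy--Schwarz inequality.
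\end{proof}

Let $\eps\le\ell\le1$ and $\tau'=\tau+\ell$. We say that~\eqref{SVE} or~\eqref{RSVE} is \emph{started from the curve $g$ at time $\tau$} when $x_0$ is replaced by $g(t)$ and all the integrals begin at $\tau$. For $\rho\ge0$, we set
\[
Y^\rho=\ell^{H-1/2}\int_\tau^{\tau'}e^{-\rho(\tau'-t)/\ell}dZ_t,
\]
and we define $\hat Y^\rho$ in the same way from $\hat Z$.

\begin{prop}\label{prop_step}
Let both equations be started at time $\tau$ from a deterministic curve $g$ such that $(s-\tau)|g'(s)|\le\Xi$ on $(\tau,\tau']$. For $k,M\in\mathbb N$ and $e_\ell=(1+\Xi)^M(\eps/\ell)^\gamma+\ell^{2HM}$, we have
\begin{equation}\label{step_Y}
\Big|\E\Big[\bigotimes_{i=1}^k\hat Y^{\rho_i}\Big]-\E\Big[\bigotimes_{i=1}^kY^{\rho_i}\Big]\Big|\le Ce_\ell\,(1+\max_i\rho_i)^\gamma\prod_{i=1}^k(1+\rho_i)^{\kappa-1/2}.
\end{equation}
For a convolution kernel and $f\in C_b^\infty$, we also have $|\E[\cR f(\hat X_{\tau'})]-\E[f(X_{\tau'})]|\le Ce_\ell$.
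\end{prop}

\begin{proof}
A time shift changes neither~\eqref{H2} nor the constants $c_\Lambda$, so we take $\tau=0$. The process $(X_{\ell t},\ell^{H-1/2}Z_{\ell t})_{t\le1}$ solves an equation with kernel $G$, drift $\beta\ell^{1/2-H}b$ and covariance $\beta a$, where $\beta=\ell^{2H}$. Under the same scaling, $\hat G$ becomes $\hat G^{(\ell)}$. For a relevant graph with $p+1$ vertices, $c_\Lambda(\hat G)=\beta^pc_\Lambda(\hat G^{(\ell)})$, and the constants $c_\Lambda(\hat G^{(\ell)})$ are bounded. In the rest of the proof, $c_\Lambda$ and $\hat\mu_\Lambda$ refer to $\hat G^{(\ell)}$, and $\cH$ is built with $\ell^{1/2-H}b$ and $a$. Since there are $q$ choices for the root among $q$ vertices, the coefficients of the scaled renormalized equation are encoded by
\begin{equation}\label{Hhat}
\beta\hat\cH(x,\psi)=\sum_{q\ge1}\frac{\beta^q}{q!}\sum_{\Lambda\text{ on }\{1,\dots,q\}}c_\Lambda\,\partial_\Lambda\prod_{v=1}^q\cH(x_v,\psi_v)\Big|_{x_v=x,\ \psi_v=\psi}.
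\end{equation}

We apply Lemma~\ref{lem_dyson} with $J_i(t)=(1+\rho_i)^{1/2-\kappa}e^{-\rho_i(1-t)}$, which is bounded in $L^2$, and with $F$ the product of one coordinate of each $y_i$. Expanding the part of $e^{\mathcal D}$ that contains the kernel, we get for the original equation
\begin{equation}\label{graphsum}
\sum_{j<M}\frac{\beta^j}{j!}\sum_{\Lambda\text{ on }\{1,\dots,j\}}\mu_\Lambda(\varphi^\Lambda)+O(\beta^M),
\end{equation}
where
\[
\varphi^\Lambda(t)=\mathbf 1_{(0,1)^j}(t)\;\partial_\Lambda\,e^{\sum_{v,i}J_i(t_v)\nabla_{\psi_v}\cdot\nabla_{y_i}}\Big[F(y)\prod_v\cH(x_v,\psi_v)\Big]_{y=0,\ \psi_v=0,\ x_v=g(\ell t_v)}.
\]
Only graphs in our sense occur, because $\cH$ is quadratic in $\psi$ and the kernel is causal.

For the renormalized equation, we insert~\eqref{Hhat} in~\eqref{dyson}. Each vertex becomes a block $B$ of vertices with a common time. By the chain rule, its gradients become $\sum_{v\in B}\nabla_{x_v}$ and $\sum_{v\in B}\nabla_{\psi_v}$. The exponential $e^{\mathcal D}$ then produces the factors of $\partial_\Lambda$ for the edges between blocks, and~\eqref{Hhat} produces those inside the blocks. Moreover, the sum over $n$ ordered blocks of sizes $q_1,\dots,q_n$, with weight $1/(n!\,q_1!\cdots q_n!)$, is the sum over $j$ and over the partitions of $\{1,\dots,j\}$, with weight $1/j!$. The finitely many terms with $j\ge M$ are $O(\beta^M)$. We therefore obtain~\eqref{graphsum} with $\hat\mu_\Lambda$ in place of $\mu_\Lambda$, and with the same functions $\varphi^\Lambda$.

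Each $\varphi^\Lambda$ is a finite sum of products $\prod_v\varphi_v(t_v)$. Here $\varphi_v$ is a derivative of a coefficient taken at $g(\ell t)$, multiplied by $l_v$ of the functions $J_i$. Since $\cH(x,0)=0$, the sum of $l_v$ and of the number of edges leaving $v$ is $1$ or $2$. Let $\delta=(1+\max_i\rho_i)^{-1}$. As $(1+\rho_i)(\mathsf d\vee\delta)\le1+\rho_i\mathsf d$, we have
\[
|J_i|+\mathsf d|J_i'|\le(1+\rho_i)^{1/2-\kappa}(1+\rho_i\mathsf d)e^{-\rho_i\mathsf d}\le C(\mathsf d\vee\delta)^{\kappa-1/2}.
\]
Lemma~\ref{lem_boundary}(1), applied at scale $\eps/\ell$ to the functions $\varphi_v/(C(1+\Xi))$, gives~\eqref{step_Y}.

For the last claim, we take $F=f(g(\ell)+\cdot)$ and $J_1=G(1-\cdot)$ for the original equation. For the renormalized one, we take $F=\cR f(g(\ell)+\cdot)$ and $J_1=\hat G^{(\ell)}(1,\cdot)$. The variable $y$ then acts as an additional vertex $o$ at time $1$, and~\eqref{def_R} produces the block that contains $o$. The difference of the two expansions is a finite sum of terms $\Delta^o_\Lambda(\prod_v\varphi_v)$, to which Lemma~\ref{lem_boundary}(2) applies.
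\end{proof}

To propagate this error we use the forward curve as a state variable, as in Viens and Zhang~\cite{VZ}. A state at time $\tau$ is a pair $\xi=(g,z)$, with $g:[\tau,T]\to\R^d$ and $z\in(\R^d)^m$, such that
\[
\|\xi\|_*^2=|z|^2+|g(T)|^2+\int_\tau^T(T-s)^{2H-1}|g(s)|^2ds<\infty.
\]
We also write $\|\xi\|_\infty=|z|+\sup|g|$. We start~\eqref{RSVE} from $g$ at time $\tau$, with $\hat Z=0$ before $\tau$. Given $\Phi$ or $f$ in $C_b^\infty$, we let $u_\tau(\xi)$ denote either $\E[\Phi(z+\hat{\mathbf Z})]$ or $\E[\cR f(\hat X_T)]$.

\begin{lemma}\label{lem_reg}
The function $u_\tau$ is Lipschitz for $\|\cdot\|_*$ and smooth in bounded directions. Uniformly in $\tau$ and $\xi$,
\[
|D^ku_\tau(\xi)[\xi_1,\dots,\xi_k]|\le C\|\xi_1\|_*\prod_{i=2}^k\|\xi_i\|_\infty,\qquad k\ge1.
\]
\end{lemma}

\begin{proof}
Let $\xi_i=(g_i,z_i)$, with $\|\xi_i\|_\infty\le1$ for $i\ge2$. For a nonempty $I\subset\{1,\dots,k\}$, let $\partial_I$ be the derivative in the directions $(\xi_i)_{i\in I}$. Then $\partial_I\hat X_t$ equals $\int_\tau^t\hat G(t,s)\,d\partial_I\hat Z_s$, plus $g_i(t)$ if $I=\{i\}$. The drift and the diffusion coefficient of $\partial_I\hat Z$ are sums, over the partitions of $I$, of bounded multilinear maps applied to the $\partial_B\hat X$. The term with a single block is linear in $\partial_I\hat X$, and the index $1$ lies in at most one block of each partition. We use the Burkholder--Davis--Gundy, Minkowski and H\"older inequalities, then~\eqref{gronwall} and $G^2*G^2\le CG^2$. By induction on $|I|$, we get for all $p\ge2$
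\[
\|\partial_I\hat X_t\|_p^2\le C\ \text{ if }1\notin I,\qquad
\|\partial_I\hat X_t\|_p^2\le C|g_1(t)|^2+C\int_\tau^tG(t-s)^2|g_1(s)|^2ds\ \text{ if }1\in I.
\]
The same inequalities, applied to difference quotients, justify the differentiations in $L^p$. If $1\in I$, it follows that $\|\partial_I\hat X_T\|_p+\|\partial_I\hat{\mathbf Z}\|_p\le C\|\xi_1\|_*$, and the chain rule gives the bound. The estimate for $I=\{1\}$ also holds for the difference of two solutions, which gives the Lipschitz property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\emph{Step 1: smooth test functions.} We prove~\eqref{main_X} together with
\begin{equation}\label{smooth}
|\E[\Phi(\hat{\mathbf Z})]-\E[\Phi(\mathbf Z)]|\le C\|\Phi\|_{C^M}\eps^{\gamma'}.
\end{equation}
Only finitely many derivatives of $\Phi$ and $f$ will be used, so by linearity we may absorb their norms in $C$. Let $\ell_0=\eps^{(\gamma-\gamma')/2}$. For $\eps$ small, there is a grid of $[0,T]$ that contains the dates and has steps in $[\ell_0/2,\ell_0]$. The state of~\eqref{SVE} at time $\tau$ is $\xi_\tau=(g_\tau,(Z_{T_i\wedge\tau})_{i\le m})$, where $g_\tau(s)=x_0+\int_0^\tau G(s-t)dZ_t$. By~\eqref{laplace} and the stochastic Fubini theorem,
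\[
(s-\tau)|g_\tau'(s)|\le\Xi_\tau:=\int_0^\infty\Big|\int_0^\tau e^{-\rho(\tau-t)}dZ_t\Big|\lambda_H(d\rho).
\]
The inner integral is $O((1+\rho)^{-1/2})$ in every $L^p$, so the moments of $\Xi_\tau$ are bounded.

Since $u_0(\xi_0)$ is the approximate expectation, the error is the sum over the steps $[\tau,\tau']$ of $\E[u_{\tau'}(\xi_{\tau'})-u_\tau(\xi_\tau)]$. In the case of~\eqref{main_X}, the last term is instead $\E[f(X_T)-u_\tau(\xi_\tau)]$, and it is covered by the last claim of Proposition~\ref{prop_step}.

Consider a step of length $\ell$ and condition on the past up to $\tau$. Let $(\hat X,\hat Z)$ be started from $g_\tau$ at time $\tau$. Set $\Theta=\xi_{\tau'}-\xi_\tau$, the curves being restricted to $[\tau',T]$. This is a linear functional of the increments of $Z$ on $[\tau,\tau']$, and we let $\hat\Theta$ be the same functional of $\hat Z$. By uniqueness for~\eqref{RSVE} and the independence of the Brownian increments,
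\[
u_\tau(\xi_\tau)=\E_\tau\big[u_{\tau'}\big(\xi_\tau+\hat\Theta+(\phi,0)\big)\big],\qquad
\phi(s)=\int_\tau^{\tau'}\big(\hat G(s,t)-G(s-t)\big)d\hat Z_t.
\]
If $\tau'=T$, then $u_T(g,z)=\Phi(z)$ and we discard the curves. Otherwise $T-\tau'\ge\ell/2$. By~\eqref{H2} and since $\gamma>H$, we have $\E_\tau|\phi(s)|^2\le C\eps^{2\gamma}(s-\tau')^{2H-2\gamma}$. As $2\gamma-2H<1$, we get $\E_\tau\|(\phi,0)\|_*\le C\eps^\gamma\ell^{-1/2}$. By Lemma~\ref{lem_reg}, we may remove $\phi$ at this cost.

It remains to compare $\Theta$ and $\hat\Theta$. Let $\nu$ be the sum of $\lambda_H$ and of the Dirac mass at $0$. By~\eqref{laplace},
\[
\Theta=\int\mathbf e_\rho Y^\rho\,\nu(d\rho),\qquad\hat\Theta=\int\mathbf e_\rho\hat Y^\rho\,\nu(d\rho),
\]
where $\mathbf e_\rho y=(e^{-\rho(\cdot-\tau')/\ell}y,0)$ for $\rho>0$, and $\mathbf e_0y=(0,(\ell^{1/2-H}\mathbf 1_{T_i\ge\tau'}y)_{i\le m})$. Using $T-\tau'\ge\ell/2$, we have
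\[
\|\mathbf e_\rho y\|_\infty\le C|y|,\qquad\|\mathbf e_\rho y\|_*\le C(1+\rho)^{-1/2}|y|.
\]
The variables $Y^\rho$ and $\hat Y^\rho$ are $O(\ell^H(1+\rho)^{-1/2})$ in every $L^p$, so $\|\Theta\|_\infty$ and $\|\hat\Theta\|_\infty$ are $O(\ell^H)$ in every $L^p$. We expand $u_{\tau'}$ at $\xi_\tau$ up to the order $M-1$, with a remainder $O(\ell^{HM})$. In the term of order $k$, we apply Lemma~\ref{lem_reg} with the norm $\|\cdot\|_*$ on the direction that has the largest $\rho_i$. By~\eqref{step_Y}, the two conditional expectations of this term differ by at most
\[
Ce_\ell\int(1+\max_i\rho_i)^{\gamma-1/2}\prod_{i=1}^k(1+\rho_i)^{\kappa-1/2}\nu(d\rho_i).
\]
This integral is finite because $\kappa<H$ and $\gamma+\kappa<\alpha$. Taking expectations and summing over the $O(1/\ell_0)$ steps, we bound the error by $C(\eps^\gamma\ell_0^{-2}+\ell_0^{HM-1})$. For $M$ large, this is $O(\eps^{\gamma'})$.

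\emph{Step 2: total variation.} We use Malliavin calculus and a classical interpolation argument, as in Bally et al.~\cite{BCP}. What follows applies to both equations. For $s<t$, the derivative $D_s\hat X_t$ solves the linearized equation with source $\hat G(t,s)\hat\sigma(\hat X_s)$. The induction of Lemma~\ref{lem_reg}, applied to the iterated derivatives with values in $L^2([0,T]^k)$, bounds every $\mathbb D^{k,p}$ norm of $\hat X_t$ and $\hat Z_t$. Moreover, \eqref{gronwall} gives $\|D_s\hat X_t\|_p\le CG(t-s)$, and thus
\[
\|D_s\hat Z_t-\hat\sigma(\hat X_s)\|_p\le C(t-s)^H.
\]
Let $\Sigma_i=\int_{T_{i-1}}^{T_i}D_s\hat Z_{T_i}(D_s\hat Z_{T_i})^\top ds$, with $T_0=0$. For $r\le T_i-T_{i-1}$, we keep only the integral over $[T_i-r,T_i]$. The smallest eigenvalue of $\Sigma_i$ is then at least $a_0r/4-Q_r$, where $\|Q_r\|_p\le Cr^{1+2H}$. It is thus less than $a_0r/8$ with probability $O(r^{2Hp})$, and its inverse has bounded moments. Since $D\hat Z_{T_j}$ vanishes after $T_{i-1}$ for $j<i$, Gram--Schmidt orthogonalization shows that the Malliavin matrix of $\hat{\mathbf Z}$ has determinant at least $\prod_i\det\Sigma_i$.

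The integration by parts formula~\cite[Proposition 2.1.4]{Nua} now bounds the characteristic functions of $\mathbf Z$ and $\hat{\mathbf Z}$ by $C_k(1+|y|)^{-k}$, for every $k$. By~\eqref{smooth} with some $\gamma''\in(\gamma',\gamma)$, they differ by at most $C\eps^{\gamma''}(1+|y|)^M$. We invert the Fourier transform, cutting at $|y|=R$, and integrate the difference of the densities over the ball of radius $R$. Outside this ball we use the moment bounds. For all $R\ge1$ and all $k$, this gives
\[
\dTV(\hat{\mathbf Z},\mathbf Z)\le C\eps^{\gamma''}R^{M+2md}+C_kR^{-k}.
\]
We take $R^{M+2md}=\eps^{\gamma'-\gamma''}$ and $k$ large to obtain~\eqref{main_Z}.
\end{proof}

\section{Multifactor approximation of the rough kernel}\label{Sec_Multi}

We now consider completely monotone kernels $\hat G(t)=\int e^{-\rho t}\hat\lambda(d\rho)$, with $\hat\lambda\ge0$. Their values after $T$ play no role in the equation, and we set $\hat G=G$ on $(T,\infty)$ when computing the constants $c_\Lambda$. The next theorem is the weak counterpart of~\cite[Theorem 3.1]{AK}, with the $L^1$ norm in place of the $L^2$ norm.

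\begin{theorem}\label{thm_L1}
Assume~\eqref{H1}, and let $A\ge1$ and $\eta\in(0,1)$. There are $C,c>0$ and $M\in\mathbb N$ such that, for every completely monotone $\hat G$ with $\hat G\le AG$ on $(0,T]$ and $\|\hat G-G\|_{L^1(0,T)}\le c$, and every $f\in C_b^\infty$ with $\|f\|_{C^M}\le1$,
\[
\dTV(\hat{\mathbf Z},\mathbf Z)+\big|\E[\cR f(\hat X_T)]-\E[f(X_T)]\big|\le C\,\|\hat G-G\|_{L^1(0,T)}^{1-\eta}.
\]
\end{theorem}

\begin{proof}
Let $\eps^\alpha=\|\hat G-G\|_{L^1(0,T)}$, which we may assume positive. For $t\le T$, set $F(s)=t^{1-\alpha}(\hat G-G)(ts)$ on $[1/2,1]$, so that $\|F\|_{L^1}\le(\eps/t)^\alpha$. Complete monotonicity gives $|\hat G^{(j)}(t)|\le C_jt^{-j}\hat G(t/2)$, and so $\|F\|_{C^j}\le C_j$. By the Gagliardo--Nirenberg inequality,
\[
|F(1)|\le C\|F\|_{L^1}^{j/(j+1)}\|F\|_{C^j}^{1/(j+1)}\le C(\eps/t)^{\alpha j/(j+1)}.
\]
Thus~\eqref{H2} holds for every $\gamma<\alpha$, with another constant $A$. The operator $\cR$ does not depend on $\gamma$, and Theorem~\ref{thm_main} with $\gamma'=(1-\eta)\alpha$ gives the claim.
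\end{proof}

It remains to approximate $G$ in $L^1$. We use a trapezoidal rule with tapered nodes, an idea of Trefethen et al.~\cite{TNW}.

\begin{prop}\label{prop_quad}
Let $q>\alpha/\pi^2$. There is a constant $C$ such that, for every $L\ge1$, some kernel $\hat G_L(t)=\sum_{i=1}^nw_ie^{-\rho_it}$ with $w_i>0$, $0\le\rho_i\le e^L$ and $n\le qL^2/2+L+1$ satisfies
\[
\hat G_L\le CG\ \text{ on }(0,T],\qquad\|\hat G_L-G\|_{L^1(0,T)}\le Ce^{-\alpha L}.
\]
\end{prop}

\begin{proof}
Setting $\rho=e^{L-y}$ in~\eqref{laplace}, we have $G(t)=\int_\R F_t(y)dy$, with
\[
F_t(y)=c_He^{(1-\alpha)(L-y)}\exp(-te^{L-y}).
\]
Let $y_j=\sqrt{2j/q}$ and $\tilde G(t)=\sum_{j\ge1}F_t(y_j)/(qy_j)$. Choose $\vartheta<\pi/2$ such that $2\pi q\vartheta>\alpha$. Let $\mathcal C_\pm$ be the path that goes vertically from $y_{1/2}$ to $y_{1/2}\pm i\vartheta$, and then horizontally to the right. Between these two paths, the zeros of $e^{i\pi qy^2}-1$ are the points $y_j$, $j\ge1$. The residue theorem gives
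\[
\tilde G(t)-\int_{y_{1/2}}^\infty F_t(y)dy=\int_{\mathcal C_+}\frac{F_t(y)\,dy}{e^{-i\pi qy^2}-1}+\int_{\mathcal C_-}\frac{F_t(y)\,dy}{e^{i\pi qy^2}-1}.
\]
Since $|F_t(y+is)|\le F_{t\cos\vartheta}(y)$ for $|s|\le\vartheta$, we deduce
\[
|\tilde G(t)-G(t)|\le\int_{-\infty}^{y_{1/2}}F_t(y)dy+CF_{t\cos\vartheta}(y_{1/2})+C\int_{y_{1/2}}^\infty F_{t\cos\vartheta}(y)e^{-2\pi q\vartheta y}dy.
\]
Each term is at most $CG(t)$. As $\int_0^\infty F_t(y)dt=c_He^{-\alpha(L-y)}$, each term also has an $L^1$ norm at most $Ce^{-\alpha L}$.

At most $qL^2/2$ of the nodes $e^{L-y_j}$ lie in $[1,\infty)$. The others carry a total weight at most $e\tilde G(1)\le C$. We replace them by the Gauss quadrature of their measure with $k=\lceil L\rceil$ nodes, which has positive weights and is exact up to degree $2k-1$. On $[0,T]$, this changes the kernel by at most $CT^{2k}/(2k)!\le Ce^{-L}$.
\end{proof}

With such a kernel, \eqref{RSVE} is the SDE
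\begin{equation}\label{multi}
\hat X_t=x_0+\sum_{i=1}^nw_iU^i_t,\qquad dU^i_t=-\rho_iU^i_t\,dt+\hat b(\hat X_t)\,dt+\hat\sigma(\hat X_t)\,dW_t,\quad U_0^i=0.
\end{equation}
Given $n$, we take $L=\sqrt{2n/q}-O(1)$ with $q$ close to $\alpha/\pi^2$. Since $\pi\sqrt{2\alpha}=\pi\sqrt{2H+1}$, Theorem~\ref{thm_L1} and Proposition~\ref{prop_quad} yield the following rate.

\begin{corollary}\label{cor_factors}
Assume~\eqref{H1}, and let $c<\pi\sqrt{2H+1}$ and $f\in C_b^\infty$. For every large $n$, there is an SDE~\eqref{multi} with at most $n$ factors, whose nodes and weights do not depend on $(b,\sigma,f)$, such that
\[
\dTV(\hat{\mathbf Z},\mathbf Z)+\big|\E[\cR f(\hat X_T)]-\E[f(X_T)]\big|\le Ce^{-c\sqrt n}.
\]
\end{corollary}

\section{Euler scheme with renormalized coefficients}\label{Sec_Euler}

Let $h=T/N$, and let $\hat G_L$ be given by Proposition~\ref{prop_quad} with $L=\log(1/h)$, so that $n=O(\log^2N)$. We run the multifactor Euler scheme of~\cite{AK} with the coefficients $\hat b$ and $\hat\sigma$:
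\begin{equation}\label{euler}
\begin{split}
\hat Z_t&=\hat Z_{kh}+\hat b(\hat X_{kh})(t-kh)+\hat\sigma(\hat X_{kh})(W_t-W_{kh}),\qquad kh\le t\le(k+1)h,\\
U^i_{(k+1)h}&=e^{-\rho_ih}\big(U^i_{kh}+\hat Z_{(k+1)h}-\hat Z_{kh}\big),\qquad\hat X_{kh}=x_0+\sum_{i=1}^nw_iU^i_{kh},
\end{split}
\end{equation}
where $\hat Z_0=U_0^i=0$. With $\underline t=h\lfloor t/h\rfloor$, this is equation~\eqref{RSVE} for the kernel $\hat G(t,s)=\hat G_L(\underline t-\underline s)\mathbf 1_{\underline t>\underline s}$, and $\cR$ is computed from this kernel.

\begin{corollary}\label{cor_euler}
Assume~\eqref{H1} and let $\gamma'<H+1/2$. For $N$ large, the scheme~\eqref{euler} satisfies $\dTV(\hat{\mathbf Z},\mathbf Z)\le CN^{-\gamma'}$. Once the constants $c_\Lambda$ are computed, a path costs $O(N\log^2N)$ operations.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm_L1}, $\hat G_L$ satisfies~\eqref{H2} at scale $h$ for every $\gamma<\alpha$. If $\underline t>\underline s$, then $\underline t-\underline s\ge(t-s)/2$, and so $|\hat G(t,s)|\le CG(t-s)$. If $t-s\ge2h$, we also have $|G(\underline t-\underline s)-G(t-s)|\le ChG(t-s)/(t-s)$. The $h$-periodic kernel $\hat G$ is thus admissible at scale $h$, and Theorem~\ref{thm_main} applies.
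\end{proof}

\section{A lower bound without renormalization}\label{Sec_Lower}

Let $(\check X,\check Z)$ solve~\eqref{SVE} with the kernel $\hat G$ and the original coefficients. If $\hat G$ is obtained by truncating $\lambda_H$ at level $K$, the $L^1$ error is of order $K^{-\alpha}$. Yet for $b=0$ and $\sigma=1$, the variances of $X_T$ and $\check X_T$ differ by $\int_0^T(G^2-\hat G^2)$, which is of order $K^{-2H}$. One could hope to cancel this term, and then all the following ones, by tuning the weights. We show that this is impossible.

\begin{theorem}\label{thm_lower}
Let $T=1$, $x_0=0$, $d=11$, $A\ge1$ and $\eta>0$. There are constants $c,K_0>0$ and a family of coefficients satisfying~\eqref{H1} with uniform bounds, such that the following holds. If $K\ge K_0$ and $\hat G(t)=\int_{[0,K]}e^{-\rho t}\hat\lambda(d\rho)$, with $\hat\lambda\ge0$, satisfies
\[
\hat G\le AG\ \text{ on }(0,1],\qquad\|\hat G-G\|_{L^1(0,1)}\le AK^{-\alpha},
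\]
then $\dTV(\check Z_1,Z_1)\ge cK^{-10H-\eta}$ for some member of the family.
\end{theorem}

For the same kernels and the same family, Theorem~\ref{thm_L1} gives $\dTV(\hat Z_1,Z_1)\le CK^{-\alpha+\eta}$. When $H<1/18$, the corrections therefore achieve an order that no choice of such a kernel can reach.

\begin{proof}
For a convolution kernel $k$, we set
\[
Q_1=k\,(k*k^2),\qquad Q_2=k^2*k^2,\qquad I_{ij}(k)=\int_0^1(1-t)\,(k*Q_i)(t)\,(k*Q_j)(t)\,dt.
\]
For $k=G$, we have $Q_1=\varkappa Q_2$, where $\varkappa=\mathrm B(\alpha,2H)/\mathrm B(2H,2H)<1$ is a ratio of Beta functions. Hence the quantity
\[
I_{11}-2\varkappa I_{12}+\varkappa^2I_{22}=\int_0^1(1-t)\big(k*(Q_1-\varkappa Q_2)\big)^2(t)\,dt
\]
vanishes for $k=G$. Now take $k=\hat G$. The inequality $t\hat G(0)\ge\int_0^tG-AK^{-\alpha}$, with $t$ a large multiple of $1/K$, gives $\hat G(0)\ge cK^{1/2-H}$. Since $\hat G(0)e^{-Kt}\le\hat G(t)\le\hat G(0)$, we have $(Q_1-\varkappa Q_2)(t)\ge\hat G(0)^4\,t\,(e^{-4Kt}-\varkappa)$. It follows that $\hat G*(Q_1-\varkappa Q_2)(t)\ge c\hat G(0)^5t^2$ for $t\le c/K$. The above quantity is thus at least $c\hat G(0)^{10}K^{-5}\ge cK^{-10H}$, and so
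\begin{equation}\label{defect}
|I_{ij}(\hat G)-I_{ij}(G)|\ge cK^{-10H}\quad\text{for some }(i,j).
\end{equation}

We realize $I_{ij}$ as an expectation. Consider a graph with a root $o$, a vertex $s$, and two branches of types $i$ and $j$. A branch has two vertices $v,w$, one edge $s\to v$ and two edges $w\to o$. In type $1$, it also has the edges $v\to w$ and $v\to o$. In type $2$, it has two edges $v\to w$ instead. We index the coordinates of $\R^{10}$ by the ten edges, and denote by $e^-$ and $e^+$ the origin and the endpoint of $e$. Near $x=0$, we set
\[
f(x)=\prod_{e^+=o}x_e,\qquad
\frac12\psi\cdot a(x)\psi=\frac12|\psi|^2+\vartheta\sum_{v\ne o}\ \prod_{e^-=v}\psi_e\prod_{e^+=v}x_e.
\]
We cut off the monomials in $x$ smoothly outside the unit ball, and take $\vartheta>0$ so small that $a\ge I_{10}/2$. For $\beta\in(0,1]$, let these ten coordinates have zero drift and covariance $a(\sqrt\beta\,x)$. Let an eleventh coordinate $Z^0$ have drift $f(\sqrt\beta\,x)$ and an independent unit Brownian noise. This defines the family.

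The process $\sqrt\beta X$ has covariance $\beta a$, and we apply Lemma~\ref{lem_dyson} to $\E[f(\sqrt\beta X_t)]$. In a nonzero term of~\eqref{dyson}, the factors $\psi_e$ and $x_e$ are paired exactly, for each $e$. Suppose that the monomial of $v$ is used $n_v$ times, with $n_o=1$, and that $\psi_e^2$ is used $m_e$ times. Then $n_{e^+}=n_{e^-}+2m_e$. Starting from the root, this forces $m_e=0$ and $n_v=1$ for all $e$ and $v$. Only our graph remains, and integrating in $t$ gives, for every $M$,
\[
\E[Z^0_1]=(\beta\vartheta)^5I_{ij}(G)+O(\beta^M),\qquad\E[\check Z^0_1]=(\beta\vartheta)^5I_{ij}(\hat G)+O(\beta^M).
\]
We take $\beta=K^{-\eta/10}$ and $M$ large. By~\eqref{defect}, the two means differ by at least $cK^{-10H-\eta/2}$. All the moments of $Z_1^0$ and $\check Z_1^0$ are bounded, so by H\"older's inequality this difference is at most $C_p\,\dTV(\check Z_1,Z_1)^{1-1/p}$. We conclude by taking $p$ large.
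\end{proof}

\begin{remark}
Theorem~\ref{thm_lower} bounds the order in terms of the largest node. It is not a lower bound on the number of factors, and we do not claim that the constant $\pi\sqrt{2H+1}$ of Corollary~\ref{cor_factors} is optimal.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ACVZ} A.~Abdulle, D.~Cohen, G.~Vilmart and K.~Zygalakis. High weak order methods for stochastic differential equations based on modified equations. \emph{SIAM J. Sci. Comput.} 34, 2012.
\bibitem{AE} E.~Abi Jaber and O.~El Euch. Multifactor approximation of rough volatility models. \emph{SIAM J. Financial Math.} 10, 2019.
\bibitem{AK} A.~Alfonsi and A.~Kebaier. Approximation of Stochastic Volterra Equations with kernels of completely monotone type. \emph{Math. Comp.} 93, 2024. arXiv:2102.13505.
\bibitem{AK2} A.~Alfonsi and A.~Kebaier. Weak error approximation for rough and Gaussian mean-reverting stochastic volatility models. arXiv:2602.18234, 2026.
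\bibitem{BCP} V.~Bally, L.~Caramellino and G.~Poly. Regularization lemmas and convergence in total variation. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{BB1} C.~Bayer and S.~Breneis. Markovian approximations of stochastic Volterra equations with the fractional kernel. \emph{Quant. Finance} 23, 2023.
\bibitem{BB2} C.~Bayer and S.~Breneis. Weak Markovian approximations of rough Heston. Preprint, 2023.
\bibitem{BFGMS} C.~Bayer, P.~Friz, P.~Gassiat, J.~Martin and B.~Stemper. A regularity structure for rough volatility. \emph{Math. Finance} 30, 2020.
\bibitem{BMM} M.~Bossy, K.~Martinez and P.~Maurer. Weak rough kernel comparison via PPDEs for integrated Volterra processes. Preprint, 2025.
\bibitem{BF} P.~Bras and M.~Fukasawa. Weak error rates for numerical schemes of nonsingular stochastic Volterra equations with application to stochastic volatility models. \emph{SIAM J. Financial Math.} 16, 2025.
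\bibitem{CC} P.~Carmona and L.~Coutin. Fractional Brownian motion and the Markov property. \emph{Electron. Commun. Probab.} 3, 1998.
\bibitem{CHPP} C.~Cuchiero, P.~P.~Hager, J.~Pachschw\"oll and L.~Pelizzari. Stochastic Taylor expansions for Volterra equations and their geometry. arXiv:2611.33047, 2026.
\bibitem{DYJ} X.~Dai, Q.~Yin and D.~Jin. Fundamental weak convergence theorem for stochastic Volterra integral equations and its applications. arXiv:2606.29458, 2026.
\bibitem{DG} A.~Dunlap and Y.~Gu. A forward-backward SDE from the 2D nonlinear stochastic heat equation. \emph{Ann. Probab.} 50, 2022.
\bibitem{EG} H.~Epstein and V.~Glaser. The role of locality in perturbation theory. \emph{Ann. Inst. H. Poincar\'e A} 19, 1973.
\bibitem{FSW} P.~Friz, W.~Salkeld and T.~Wagenhofer. Weak error estimates for rough volatility models. \emph{Ann. Appl. Probab.} 35, 2025.
\bibitem{Gas} P.~Gassiat. Weak error rates of numerical schemes for rough volatility. \emph{SIAM J. Financial Math.} 14, 2023.
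\bibitem{GJR} J.~Gatheral, T.~Jaisson and M.~Rosenbaum. Volatility is rough. \emph{Quant. Finance} 18, 2018.
\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.
\bibitem{Harms} P.~Harms. Strong convergence rates for Markovian representations of fractional processes. \emph{Discrete Contin. Dyn. Syst. Ser. B} 26, 2021.
\bibitem{Nua} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.
\bibitem{RTY} A.~Richard, X.~Tan and F.~Yang. Discrete-time simulation of stochastic Volterra equations. \emph{Stochastic Process. Appl.} 141, 2021.
\bibitem{Sym} K.~Symanzik. Continuum limit and improved action in lattice theories I. \emph{Nuclear Phys. B} 226, 1983.
\bibitem{TNW} L.~N.~Trefethen, Y.~Nakatsukasa and J.~A.~C.~Weideman. Exponential node clustering at singularities for rational approximation, quadrature, and PDEs. \emph{Numer. Math.} 147, 2021.
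\bibitem{VZ} F.~Viens and J.~Zhang. A martingale approach for fractional Brownian motions and related path dependent PDEs. \emph{Ann. Appl. Probab.} 29, 2019.
\end{thebibliography}

\end{document}
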